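# The wave front set of an arbitrary product in Colombeau algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmann and Kunzinger bounded the wave front set of a product of Colombeau generalized functions whose wave front sets are in favorable position. We remove this hypothesis. To each generalized function we attach a profile that records its amplitude by position, direction and frequency scale. The profile determines the wave front set, and the profile of every product satisfies a convolution inequality for Viro's multivalued tropical addition. This inequality is the only constraint: every triple of profiles satisfying it occurs. For each given pair of factors we also determine exactly the largest wave front set of the product under infinitesimal translations of one factor. The results hold in the full algebra used by Hörmann and Kunzinger and in the special algebra.

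## 1. Previous results

Let $\Omega\subset\mathbb R^n$ be open and put $\dot{\mathbb R}^n=\mathbb R^n\setminus0$. For closed conic sets $\Gamma_1,\Gamma_2\subset\Omega\times\dot{\mathbb R}^n$, with sums taken in each fibre, put
$$H=\Gamma_1\cup\Gamma_2\cup\big((\Gamma_1+\Gamma_2)\setminus0\big),\qquad Z=\{x:(x,0)\in\Gamma_1+\Gamma_2\}.$$
The two sets are in *favorable position* if $Z=\emptyset$.

Let $\Gamma_1=\mathrm{WF}(U)$ and $\Gamma_2=\mathrm{WF}(V)$ be the generalized wave front sets of $U,V\in\mathcal G(\Omega)$. Extending Hörmander's theorem [Hö, Theorem 8.2.10], Hörmann and Kunzinger [HK, Theorem 8] proved
$$Z=\emptyset\quad\Longrightarrow\quad \mathrm{WF}(UV)\subset H.\tag{1}$$
They showed that the conclusion can fail when $Z\neq\emptyset$ [HK, Example 10].

Haller [Ha] proved a pullback theorem for generalized maps, using a generalized normal bundle, and applied it to that counterexample. Benmeriem and Bouzar proved Gevrey and ultraregular versions of (1), again assuming favorable position [BB1, BB2]. In [BB1] they state that a final description of the wave front set of a product remains an open problem in the Colombeau algebra.

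Refined wave front sets were introduced by Delcroix [D] and Vernaeve [Ve]. A singular spectrum adapted to nonlinear operations, but without cotangent directions, was introduced in [DMO]. To my knowledge, (1), applied over $\Omega\setminus Z$, has remained the best general bound for $\mathrm{WF}(UV)$. It gives no information over $Z$.

## 2. Results

### Setting

We treat two algebras at once. Each has an index set $J$, a notion of "eventually", and a parameter $\lambda:J\to[3,\infty)$ tending to infinity.

- **Special algebra.** Here $J=(0,1]$ and $\lambda=\max(3,1/\varepsilon)$. "Eventually" means for all small $\varepsilon$.
- **Full algebra of [HK].** Let $\mathcal A_M$ be the set of test functions on $\mathbb R$ with integral $1$ and vanishing moments of orders $1,\dots,M$. We identify them with their tensor powers. Here $J=\mathcal A_0$ and $\lambda(\phi)=\max(3,1/\operatorname{diam}\operatorname{supp}\phi)$. A property holds eventually if there is an $M$ such that, for each $\phi\in\mathcal A_M$, it holds at $\phi_\varepsilon=\varepsilon^{-1}\phi(\cdot/\varepsilon)$ for all small $\varepsilon$.

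A subset of $J$ is *frequent* if it is not eventually avoided. We usually suppress the index $j\in J$. For a family of numbers $c\ge0$ put
$$\operatorname{ord}c=\inf\{s\in\mathbb R:\ c\le\lambda^s\text{ eventually}\}.$$
The order of a finite sum is the maximum of the orders. For orders below $+\infty$, the order of a product is at most their sum.

A family $u$ of smooth functions is *moderate* if every $C^m$ norm on every compact set has order $<\infty$. It is *negligible* if all these orders are $-\infty$. The quotient is $\mathcal G(\Omega)$.

Let $u$ represent $U$. Then $(x,\xi_0)\notin\mathrm{WF}(U)$ if there are $\varphi\in C_c^\infty(\Omega)$ with $\varphi(x)\ne0$, an open cone $\Gamma\ni\xi_0$, and $N<\infty$ such that
$$\operatorname{ord}\ \sup_{\xi\in\Gamma}(1+|\xi|)^m|\widehat{\varphi u}(\xi)|\le N\quad\text{for all }m.\tag{2}$$
These are the usual definitions, since constants, including those depending on $\phi$, are absorbed by one power of $\lambda$.

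### Profiles

Define a homeomorphism $L=L_\lambda$ of $\mathbb R^n$ by $L0=0$ and
$$L\xi=\frac{\log(1+|\xi|)}{\log\lambda}\,\frac{\xi}{|\xi|}.$$
It preserves directions, and $1+|\xi|=\lambda^{|L\xi|}$. A *cutoff at $x$* is a function in $C_c^\infty(\Omega)$ equal to $1$ near $x$. Define
$$\nu_U(x,p)=\inf_{\varphi,P}\ \operatorname{ord}\int_{L\xi\in P}|\widehat{\varphi u}(\xi)|\,d\xi,$$
$$\mu_{U,V}(x,p)=\inf_{\varphi,P}\ \operatorname{ord}\iint_{L(\xi+\eta)\in P}|\widehat{\varphi u}(\xi)|\,|\widehat{\varphi v}(\eta)|\,d\xi\,d\eta,$$
where $\varphi$ ranges over cutoffs at $x$ and $P$ over open neighborhoods of $p\in\mathbb R^n$. Negligible changes of $u,v$ do not affect these quantities.

We call $\nu_U$ the *profile* of $U$. It measures the amplitude near $x$ of the frequencies of size about $\lambda^{|p|}$ in the direction of $p$.

A function $\alpha:\Omega\times\mathbb R^n\to[-\infty,\infty)$ is *admissible* if it is upper semicontinuous and
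$$\sup_{x\in K,\ p\in\mathbb R^n}\big(\alpha(x,p)+m|p|\big)<\infty\quad\text{for all compact }K\subset\Omega\text{ and all }m\geq0.$$
For any function $\alpha$, let $\mathcal C(\alpha)$ be the closure in $\Omega\times\dot{\mathbb R}^n$ of
$$\{(x,tp):\ t>0,\ p\ne0,\ \alpha(x,p)>-\infty\}.$$

We use Viro's tropical addition [Vi], written for $\mathbb R^n$:
$$p\boxplus q=\begin{cases}\{p\},&|p|>|q|,\\ \{q\},&|p|<|q|,\\ \text{the shortest closed arc from }p\text{ to }q\text{ on }\{|r|=|p|\},&|p|=|q|,\ p\ne-q,\\ \{r:|r|\le|p|\},&p=-q.\end{cases}$$
Set
$$(\alpha\circledast\beta)(x,r)=\sup\{\alpha(x,p)+\beta(x,q):\ r\in p\boxplus q\}.$$
We use the same notation for functions of $p$ alone.

### Statements

**Theorem 1 (product theorem).** Let $U,V\in\mathcal G(\Omega)$ be arbitrary.

(a) The profile $\nu_U$ is admissible, and $\mathrm{WF}(U)=\mathcal C(\nu_U)$.

(b) We have $\nu_{UV}\le\mu_{U,V}\le\nu_U\circledast\nu_V$. Consequently
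$$\mathrm{WF}(UV)\subset\mathcal C(\mu_{U,V})\subset\mathcal C(\nu_U\circledast\nu_V).$$

Thus opposite directions matter only when they occur at the same frequency scale. Define the *resonance set*
$$R=\{x:\ \nu_U(x,p)+\nu_V(x,-p)>-\infty\text{ for some }p\ne0\}.$$

**Corollary 2.** For all $U,V$ we have $R\subset Z$ and
$$\mathrm{WF}(UV)\subset\overline H\cup(\overline R\times\dot{\mathbb R}^n)\subset H\cup(Z\times\dot{\mathbb R}^n).\tag{3}$$
If $r\ne0$ and $(x,r)\notin H$, then
$$\nu_{UV}(x,r)\le\sup_{|p|\ge|r|}\big(\nu_U(x,p)+\nu_V(x,-p)\big).\tag{4}$$

The case $Z=\emptyset$ of (3) is (1). Section 6 gives examples with $R=\emptyset\neq Z$. Even at resonance, (4) bounds the scale and amplitude of the new singularities.

A family $h$ of vectors is *infinitesimal* if, for each $\delta>0$, eventually $|h|<\delta$. Let $\tau_hV$ be represented by $v(\cdot+h)$. To define this on all of $\Omega$, first multiply $v$ by test functions that eventually equal $1$ on each compact set, and extend by zero.

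**Theorem 3 (converses).**

(a) There are $U,V\in\mathcal G(\Omega)$ with $(\nu_U,\nu_V,\nu_{UV})=(\alpha,\beta,\gamma)$ if and only if $\alpha,\beta,\gamma$ are admissible and $\gamma\le\alpha\circledast\beta$.

(b) For every $U$ and every admissible $\beta$, there is a $V$ with $\nu_V=\beta$ and $\mathrm{WF}(UV)=\mathcal C(\nu_U\circledast\beta)$.

(c) Let $U,V$ be arbitrary. Every infinitesimal $h$ satisfies $\nu_{\tau_hV}=\nu_V$ and
$$\mathrm{WF}(U\cdot\tau_hV)\subset\mathcal C(\mu_{U,V}).$$
For some infinitesimal $h$ this inclusion is an equality.

By (c), the condition $\mathcal C(\mu_{U,V})\subset H$ is necessary and sufficient for Hörmander's inclusion to hold under all infinitesimal translations of a factor. Equality at $h=0$ is not claimed, since phases can cancel.

**Corollary 4.** Closed conic sets $\Gamma_1,\Gamma_2,\Gamma_3$ occur as $\mathrm{WF}(U),\mathrm{WF}(V),\mathrm{WF}(UV)$ if and only if $\Gamma_3\subset H\cup(Z\times\dot{\mathbb R}^n)$.

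**What is new.** The new results are Theorem 1(b), Corollary 2, Theorem 3, sufficiency in Corollary 4, and the unconditional pullback estimate in Section 6.

Theorem 1(a) is a graded form of Vernaeve's characterization of regularity by the vanishing of the Fourier transform at fast-scale frequencies [Ve]. Lemma 5 is a variant of Viro's dequantization. Lemma 6 follows the usual upper bound arguments of large deviation theory. The wave packets in Section 5 are in the spirit of [Hö, Theorem 8.1.4].

## 3. Addition of frequencies

**Lemma 5.** Let $\lambda_k\to\infty$, write $L_k=L_{\lambda_k}$, and suppose $L_k\xi_k\to p$.

(a) If $L_k\eta_k\to q$, then $L_k(\xi_k+\eta_k)$ is bounded and all its limit points lie in $p\boxplus q$.

(b) If $r\in p\boxplus q$, there are $\eta_k$ with $L_k\eta_k\to q$ and $L_k(\xi_k+\eta_k)\to r$.

Moreover, the set $\{(p,q,r):r\in p\boxplus q\}$ is closed.

*Proof.* For $p\ne0$, the hypothesis means that $|\xi_k|=\lambda_k^{|p|+o(1)}$ and $\xi_k/|\xi_k|\to p/|p|$.

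(a) Since $1+|\xi+\eta|\le2\max(1+|\xi|,1+|\eta|)$, we have
$$\limsup|L_k(\xi_k+\eta_k)|\le\max(|p|,|q|).$$
This proves boundedness and settles the case $p=-q$.

If $|p|>|q|$, then $\eta_k=o(|\xi_k|)$, so the limit is $p$. The case $|q|>|p|$ is symmetric.

In the remaining case, pass to a subsequence on which $|\xi_k|/(|\xi_k|+|\eta_k|)\to t$. Then
$$\frac{\xi_k+\eta_k}{|\xi_k|+|\eta_k|}\longrightarrow\frac{tp+(1-t)q}{|p|}\ne0.\tag{5}$$
So $L_k(\xi_k+\eta_k)$ tends to the vector of length $|p|$ in this direction, which lies on the arc.

(b) If $|p|\ne|q|$ or $p=q=0$, then $p\boxplus q$ is a single point. Take $\eta_k=L_k^{-1}q$ and use (a).

Otherwise $|p|=|q|>0$. Put $\ell_k=\log\lambda_k$. If $p\ne-q$, then $r$ is a positive multiple of $tp+(1-t)q$ for some $t\in[0,1]$. By (5) we may take
$$\eta_k=\frac{(1-t)\ell_k+1}{t\ell_k+1}\,|\xi_k|\,\frac q{|q|}.$$

If $p=-q$, put $\zeta_k=L_k^{-1}r$ when $|r|<|p|$, and $\zeta_k=|\xi_k|r/\ell_k$ when $|r|=|p|$. In both cases $L_k\zeta_k\to r$ and $\zeta_k=o(|\xi_k|)$. Take $\eta_k=\zeta_k-\xi_k$.

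For closedness, let $(p_k,q_k,r_k)$ be a convergent sequence with $r_k\in p_k\boxplus q_k$. By (b), its $k$-th term is within $1/k$ of a triple $(L_\lambda\xi,L_\lambda\eta,L_\lambda(\xi+\eta))$ with $\lambda\ge k$. Now apply (a). ∎

By closedness, the supremum defining $\alpha\circledast\beta$ is attained when $\alpha,\beta$ are admissible. Also, since $p\boxplus0=\{p\}$, part (a) gives
$$\sup_{|\theta|\le\log\lambda}|L(\xi+\theta)-p|\to0\quad\text{as }\lambda\to\infty\text{ and }L\xi\to p.\tag{6}$$

For a family $f$ of finite positive measures on $\mathbb R^n$, put
$$M_m(f)=\operatorname{ord}\int(1+|\xi|)^m\,df,\qquad [f](p)=\inf_{P\ni p\text{ open}}\operatorname{ord}f(L^{-1}P).$$
Call $f$ *moderate* if all $M_m(f)<\infty$, and *slow* if all $M_m(f)\le0$. Both classes are closed under convolution.

The function $[f]$ is upper semicontinuous and monotone in $f$, and $[f+g]=\max([f],[g])$.

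**Lemma 6.** Let $f,g$ be moderate and $m\ge0$.

(a) $[f](p)\le M_m(f)-m|p|$.

(b) For every closed $P\subset\mathbb R^n$,
$$\operatorname{ord}\int_{L^{-1}P}(1+|\xi|)^m\,df\le\sup_{p\in P}\big([f](p)+m|p|\big).$$

(c) $[f*g]\le[f]\circledast[g]$. In particular, $[f*g]\le[f]$ if $g$ is slow.

*Proof.* (a) Use $1+|\xi|=\lambda^{|L\xi|}$ and shrink the neighborhood of $p$.

(b) Let $c\in\mathbb R$ exceed the right side. The region $|L\xi|>A$ contributes order at most $M_{m+1}(f)-A$, which is less than $c$ for large $A$. Each $p\in P$ with $|p|\le A$ has an open neighborhood $O$ such that
$$\operatorname{ord}f(L^{-1}O)+m\sup_{p'\in O}|p'|<c.$$
Finitely many of these cover $P\cap\{|p|\le A\}$. Add their contributions.

(c) Let $c>([f]\circledast[g])(r)$ be real. For large $A$, the set where $|L\xi|>A$ or $|L\eta|>A$ has $f\otimes g$-measure of order less than $c$.

For each $(p,q)$ with $|p|,|q|\le A$, choose open neighborhoods $P\ni p$, $Q\ni q$, $O\ni r$ as follows.

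- If $r\in p\boxplus q$, arrange that $\operatorname{ord}f(L^{-1}P)+\operatorname{ord}g(L^{-1}Q)<c$.
- If $r\notin p\boxplus q$, arrange that for large $\lambda$ the conditions $L\xi\in P$, $L\eta\in Q$, $L(\xi+\eta)\in O$ are incompatible. This is possible by Lemma 5(a).

Finitely many sets $P\times Q$ cover $\{|p|,|q|\le A\}$. If $O'$ is the intersection of the corresponding sets $O$, then $\operatorname{ord}(f*g)(L^{-1}O')<c$. This proves the inequality.

If $g$ is slow, (a) gives $[g](0)\le0$ and $[g](q)=-\infty$ for $q\ne0$. The last assertion follows. ∎

## 4. Proof of the product theorem

For a family $w$ of test functions, write $[w]$ for $[\,|\hat w|\,d\xi\,]$. Integration by parts gives
$$\int(1+|\xi|)^m|\widehat{\varphi u}|\,d\xi\le C_{m,\varphi}\|u\|_{C^{m+n+1}(\operatorname{supp}\varphi)},\tag{7}$$
so $|\widehat{\varphi u}|$ is moderate. Since $|\widehat{\psi w}|\le|\hat\psi|*|\hat w|$, Lemma 6(c) gives
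$$[\psi w]\le[w]\quad\text{if }|\hat w|\text{ is moderate and }|\hat\psi|\text{ is slow}.\tag{8}$$
This applies to every fixed test function $\psi$.

For $\varphi\in C_c^\infty(\Omega)$ with $\varphi(x)\ne0$ we have
$$\nu_U(x,p)\le[\varphi u](p)\le\sup_{y\in\operatorname{supp}\varphi}\nu_U(y,p).\tag{9}$$
For the first inequality, choose $\psi$ so that $\psi\varphi$ is a cutoff at $x$, and use (8). For the second, let $c$ exceed the supremum. Each $y\in\operatorname{supp}\varphi$ has a cutoff $\varphi_y$ with $[\varphi_yu](p)<c$. A partition of unity writes $\varphi$ as a finite sum $\sum_l\psi_l\varphi_{y_l}$, and (8) gives $[\varphi u](p)<c$.

### Proof of Theorem 1(a)

A cutoff at $x$ is also a cutoff at all nearby points, so $\nu_U$ is upper semicontinuous. Taking $\varphi=1$ near a compact set and applying Lemma 6(a) proves admissibility.

Suppose (2) holds. Then $\int_\Gamma(1+|\xi|)^m|\widehat{\varphi u}|\,d\xi$ has order at most $N$ for every $m$. Since $L^{-1}\Gamma=\Gamma$, we get $[\varphi u](p)\le N-m|p|$ for all $p\in\Gamma$ and all $m$. By (9), $\nu_U=-\infty$ on $\{\varphi\ne0\}\times(\Gamma\setminus0)$. Hence $\mathcal C(\nu_U)\subset\mathrm{WF}(U)$.

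Conversely, suppose $\nu_U=-\infty$ on an open conic neighborhood $X\times\Gamma$ of $(x,\xi_0)$. Choose cutoffs $\varphi,\psi$ at $x$, supported in $X$, with $\varphi\psi=\varphi$. Choose a closed cone $P\subset\Gamma\cup\{0\}$ with $\xi_0$ in its interior.

By (9), $[\psi u]=-\infty$ on $P\setminus0$. Lemma 6 therefore gives, for every $m$,
$$\operatorname{ord}\int_P(1+|\eta|)^m|\widehat{\psi u}|\,d\eta\le N:=M_0(|\widehat{\psi u}|).$$
There are $\delta>0$ and an open cone $\Gamma'\ni\xi_0$ such that $|\xi-\eta|\ge\delta|\xi|$ for $\xi\in\Gamma'$ and $\eta\notin P$. Split the convolution $\widehat{\varphi u}=(2\pi)^{-n}\hat\varphi*\widehat{\psi u}$ according to whether $\eta\in P$. The rapid decay of $\hat\varphi$ gives
$$\sup_{\Gamma'}(1+|\xi|)^m|\widehat{\varphi u}|\le C_m\int_P(1+|\eta|)^m|\widehat{\psi u}|\,d\eta+C_m\int|\widehat{\psi u}|\,d\eta.$$
The right side has order at most $N$ for every $m$. Thus $(x,\xi_0)\notin\mathrm{WF}(U)$. ∎

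### Proof of Theorem 1(b)

The inequality $\nu_{UV}\le\mu_{U,V}$ follows from $|\widehat{\varphi^2uv}|\le|\widehat{\varphi u}|*|\widehat{\varphi v}|$.

Let $c<\mu_{U,V}(x,r)$ be real. Apply Lemma 6(c) and (9) with a cutoff supported in $B(x,1/k)$. We obtain $y_k,z_k\to x$ and $p_k,q_k$ with
$$r\in p_k\boxplus q_k,\qquad \nu_U(y_k,p_k)+\nu_V(z_k,q_k)>c.$$
By admissibility, $(p_k,q_k)$ is bounded. Let $(p,q)$ be a limit point. Lemma 5 gives $r\in p\boxplus q$, and upper semicontinuity gives $\nu_U(x,p)+\nu_V(x,q)\ge c$. Hence $\mu_{U,V}\le\nu_U\circledast\nu_V$. The inclusions follow from part (a). ∎

### Proof of Corollary 2

Theorem 1(a) gives $R\subset Z$. Suppose that $0\ne r\in p\boxplus q$ and that $\nu_U(x,p)$ and $\nu_V(x,q)$ are finite.

If $p\ne-q$, then $r$ is a nonnegative combination of $p$ and $q$, so $(x,r)\in H$. If $p=-q$, then $|p|\ge|r|>0$ and $x\in R$. With Theorem 1(b), this proves (4) and the first inclusion in (3).

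The set $Z$ is closed by compactness of the unit sphere, so $\overline R\subset Z$. Finally, suppose $(x_k,\xi_k+\eta_k)\to(x,\zeta)$, where $\zeta\ne0$, $(x_k,\xi_k)\in\Gamma_1$ and $(x_k,\eta_k)\in\Gamma_2$. If $\xi_k$ has a bounded subsequence, then $(x,\zeta)\in H$. Otherwise, dividing by $|\xi_k|$ and passing to a subsequence shows that $x\in Z$. This proves the second inclusion. ∎

## 5. Proof of the converses

### Selection and wave packets

**Lemma 7.** Given frequent sets $S_1,S_2,\ldots\subset J$, there are pairwise disjoint $T_k\subset S_k$ such that each $T_k$ is eventually avoided and every union of infinitely many $T_k$ is frequent.

*Proof.* In the special algebra take $T_k=\{\varepsilon_k\}$, with $\varepsilon_k\in S_k$ strictly decreasing to $0$.

In the full algebra, no $\phi$ lies in every $\mathcal A_M$: its Fourier transform is entire and would be identically $1$. Start with $m_1=1$. Since $S_k$ is frequent, there is a $\phi^k\in\mathcal A_{m_k}$ with $\phi^k_\varepsilon\in S_k$ for arbitrarily small $\varepsilon$. Choose $m_{k+1}>m_k$ with $\phi^k\notin\mathcal A_{m_{k+1}}$, and put
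$$T_k=S_k\cap\{\phi^k_\varepsilon:\varepsilon>0\}\subset\mathcal A_{m_k}\setminus\mathcal A_{m_{k+1}}.$$
These sets are disjoint and each is eventually avoided. Infinite unions are frequent because $m_k\to\infty$. ∎

We use the following conventions in this section. Fix $\chi\in C_c^\infty(B(0,1))$ equal to $1$ near $0$. Given points $x_k\in\Omega$, choose $0<d_k\le1/k$ with $\overline B(x_k,d_k)\subset\Omega$, and put
$$\chi_k(y)=\chi((y-x_k)/d_k).$$
Before applying Lemma 7, we always intersect $S_k$ with $\{\log\lambda\ge1/d_k\}$. This preserves frequency.

Let $g$ be the family equal to $|\hat\chi_k(\xi)|=d_k^n|\hat\chi(d_k\xi)|$ on $T_k$, and zero off $\bigcup_kT_k$. Its $m$-th moment is $O((\log\lambda)^m)$, so $g$ is slow.

For admissible $\alpha$, fix a countable dense subset $D_\alpha$ of the finite part of its graph,
$$\{(x,p,\alpha(x,p)):\alpha(x,p)>-\infty\}.$$
We set $\lambda^{-\infty}=0$.

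**Lemma 8.** Let $\alpha$ be admissible and $s_k\le\alpha(x_k,p_k)$. Suppose $|L\xi_j-p_k|<1/k$ for $j\in T_k$. Define
$$w_j(y)=\lambda^{s_k}\chi_k(y)e^{i\xi_j\cdot y}\qquad(j\in T_k),$$
and $w_j=0$ off $\bigcup_kT_k$. Then $w$ represents some $W\in\mathcal G(\Omega)$ with $\nu_W\le\alpha$. If every element of $D_\alpha$ occurs infinitely often as $(x_k,p_k,s_k)$, then $\nu_W=\alpha$.

*Proof.* Fix $(x,p)$ and a ball $K=\overline B(x,2\delta)\subset\Omega$. Form $w'$ from $w$ by replacing the packets with $x_k\notin K$ by zero. Since $d_k\to0$ and finitely many $T_k$ are eventually avoided, eventually $w=w'$ on $B(x,\delta)$.

We have $|\hat w'|=f*g$, where $f_j$ is the point mass of weight $\lambda^{s_k}$ at $\xi_j$ for the retained indices, and zero otherwise. For these indices,
$$\int(1+|\xi|)^m\,df_j\le\lambda^{s_k+m|p_k|+m}.$$
By admissibility, the exponent is bounded above uniformly in $k$. Thus $f$ and $|\hat w'|$ are moderate. Fourier inversion shows that $w$ is moderate near $x$.

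By (8) and Lemma 6(c),
$$\nu_W(x,p)\le[w'](p)\le[f](p)\le\sup_{K\times B(p,2\delta)}\alpha.$$
Letting $\delta\to0$ gives $\nu_W\le\alpha$.

Now suppose $(x_k,p_k,s_k)=(x,p,s)$ for infinitely many $k$, with $s$ finite. Fix a cutoff $\varphi$ at $x$ and a neighborhood $P$ of $p$. For large such $k$ and all $j\in T_k$, we have $\varphi w_j=w_j$, and (6) gives $B(\xi_j,1/d_k)\subset L^{-1}P$. Therefore
$$\int_{L^{-1}P}|\widehat{\varphi w_j}|\,d\xi\ge\lambda^s\int_{|\xi|<1}|\hat\chi|\,d\xi.$$
The last integral is a positive constant, and the inequality holds on a frequent set. Hence $\nu_W(x,p)\ge s$. Density of $D_\alpha$ and upper semicontinuity of $\nu_W$ give $\nu_W\ge\alpha$. ∎

### Proof of Theorem 3(a)

Necessity is Theorem 1. For sufficiency, form a countable collection of tuples $(x,p,q,r,s,t)$ as follows.

- For $(x,p,s)\in D_\alpha$, take $(x,p,0,p,s,-\infty)$.
- For $(x,q,t)\in D_\beta$, take $(x,0,q,q,-\infty,t)$.
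- For $(x,r,c)\in D_\gamma$, choose $p,q$ with $r\in p\boxplus q$ and $\alpha(x,p)+\beta(x,q)\ge c$. Take $s=\alpha(x,p)$ and $t=c-s$.

Every tuple satisfies
$$r\in p\boxplus q,\qquad s\le\alpha(x,p),\qquad t\le\beta(x,q),\qquad s+t\le\gamma(x,r).$$
If there are no tuples, take $U=V=0$. Otherwise list them in a sequence in which each occurs infinitely often.

Let $S_k$ consist of those $j$ for which there are $\xi_j,\eta_j$ with $L\xi_j$, $L\eta_j$, $L(\xi_j+\eta_j)$ at distance less than $1/k$ from $p_k$, $q_k$, $r_k$, respectively. By Lemma 5(b), $S_k$ contains all $j$ with $\lambda$ large enough. Apply Lemma 7. On $T_k$ put
$$u_j=\lambda^{s_k}\chi_ke^{i\xi_j\cdot y},\qquad v_j=\lambda^{t_k}\chi_ke^{i\eta_j\cdot y},$$
and put $u_j=v_j=0$ for all other $j$. On $T_k$ we then have
$$u_jv_j=\lambda^{s_k+t_k}\chi_k^2e^{i(\xi_j+\eta_j)\cdot y}.$$
Apply Lemma 8 to $u$, to $v$, and, with $\chi^2$ in place of $\chi$, to $uv$. The three profiles are $\alpha,\beta,\gamma$. ∎

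### Proof of Theorem 3(b)

If $\beta\equiv-\infty$, take $V=0$. Otherwise let $D$ be a countable dense subset of $\{\nu_U\circledast\beta>-\infty\}$. For each $(x,r)\in D$, fix $p,q$ with $r\in p\boxplus q$ and with $\nu_U(x,p)$ and $t=\beta(x,q)$ finite. List the elements of $D_\beta$ and of $D$ in one sequence, each infinitely often.

If the $k$-th entry is $(x,q,t)\in D_\beta$, take $S_k=J$ and $\eta_j=L^{-1}q$.

Suppose it is $(x,r)\in D$. Lemma 5(b), argued by contradiction, gives a $\delta\in(0,1]$ with the following property. Whenever $\lambda>1/\delta$ and $|L\xi-p|<\delta$, there is an $\eta$ with
$$|L\eta-q|<1/k,\qquad|L(\xi+\eta)-r|<1/k.\tag{10}$$

The set $E=L^{-1}B(p,\delta)$ is covered by $O(\lambda^{n(|p|+1)})$ unit balls centered in $E$. Also $\operatorname{ord}\int_E|\widehat{\chi_ku}|\ge\nu_U(x,p)$. Hence, on a frequent set $S_k\subset\{\lambda>1/\delta\}$, there is a $\xi_j\in E$ with
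$$\int_{B(\xi_j,1)}|\widehat{\chi_ku_j}|\,d\xi\ge\lambda^c,\qquad c=\nu_U(x,p)-1-n(|p|+1).$$
The number $c$ is the same at every occurrence of $(x,r)$. Choose $\eta_j$ as in (10).

Apply Lemma 7. Put $v_j=\lambda^{t_k}\chi_ke^{i\eta_j\cdot y}$ on $T_k$, and $v_j=0$ elsewhere. Lemma 8 gives $\nu_V=\beta$.

If the $k$-th entry is $(x,r)$ and $j\in T_k$, then $u_jv_j$ is supported in $B(x,d_k)$ and
$$\int_{B(\xi_j+\eta_j,1)}|\widehat{u_jv_j}|\,d\zeta\ge\lambda^{c+t}.$$
As in Lemma 8, (6) and (10) give $\nu_{UV}(x,r)\ge c+t>-\infty$. By density of $D$ and Theorem 1(a), $\mathrm{WF}(UV)\supset\mathcal C(\nu_U\circledast\beta)$. The reverse inclusion is Theorem 1(b). ∎

### Proof of Theorem 3(c)

*Invariance.* Let $h$ be infinitesimal and $\varphi$ a cutoff at $x$. Choose a cutoff $\psi$ at $x$ supported in the interior of $\{\varphi=1\}$. Eventually $\psi\,\tau_hv=\psi\,\tau_h(\varphi v)$, so
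$$|\widehat{\psi\,\tau_hv}|\le|\hat\psi|*|\widehat{\varphi v}|,\qquad|\widehat{\psi u}|\le|\hat\psi|*|\widehat{\varphi u}|.$$
Lemma 6(c) gives $\nu_{\tau_hV}\le\nu_V$ and $\mu_{U,\tau_hV}\le\mu_{U,V}$. Using $-h$ gives equality in both. The asserted inclusion now follows from Theorem 1(b).

*Construction of $h$.* Let $D$ be a countable dense subset of $\{\mu_{U,V}>-\infty\}$. If $D$ is empty, take $h=0$. Otherwise list it as $(x_k,r_k)$, each element occurring infinitely often.

For each $(x,r)\in D$ fix a closed ball $K\subset\Omega$ centered at $x$, and take the corresponding $d_k$ smaller than its radius. By (7) there is a real $N$ such that, for all these $k$,
$$M_0(|\widehat{\chi_ku}|)+M_1(|\widehat{\chi_kv}|)\le N.$$
Fix a real $c<\mu_{U,V}(x,r)$ and an $A>0$ with $N-A<c$.

For one such $k$, write $a=\chi_ku$, $b=\chi_kv$, and $E=L^{-1}B(r,1/k)$. For $z\in\mathbb R^n$ put
$$\Phi(z,\zeta)=\int a(y)\,b(y+z)\,e^{-iy\cdot\zeta}\,dy.$$
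This vanishes for $|z|>2d_k$. By Fubini's theorem,
$$\int\Phi(z,\zeta)e^{-iz\cdot\eta}\,dz=\hat a(\zeta-\eta)\,\hat b(\eta).$$
Use this identity for $|\eta|\le\lambda^A$, and the first moment of $\hat b$ for $|\eta|>\lambda^A$. We obtain
$$\int_E|\hat a|*|\hat b|\,d\zeta\le C\lambda^{nA}\sup_{|z|\le2d_k}\int_E|\Phi(z,\zeta)|\,d\zeta+\lambda^{-A}\|\hat a\|_{L^1}\int|\eta|\,|\hat b|\,d\eta.$$
The left side has order greater than $c$, and the last term has order less than $c$. So, on a frequent set $S_k$, there is an $h_j$ with $|h_j|\le2d_k$ and
$$\int_E|\Phi(h_j,\zeta)|\,d\zeta\ge\lambda^{c-nA}.\tag{11}$$
Apply Lemma 7. Use these vectors on $T_k$, and put $h_j=0$ elsewhere. Then $h$ is infinitesimal.

*Equality.* Put $w=u\,\tau_hv$ and fix $(x,r)\in D$. Let $\psi_j=\chi_k\,\tau_{h_j}\chi_k$ if $j\in T_k$ and $(x_k,r_k)=(x,r)$, and let $\psi_j=0$ otherwise. Then $|\hat\psi|\le g*g$, so $|\hat\psi|$ is slow.

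By (11) and Lemma 7, $[\psi w](r)\ge c-nA$. For every cutoff $\varphi$ at $x$ we eventually have $\psi=\psi\varphi$. Hence (8) gives $[\varphi w](r)\ge c-nA$.

Thus $\nu_{U\cdot\tau_hV}>-\infty$ on $D$. Density and Theorem 1(a) give $\mathrm{WF}(U\cdot\tau_hV)\supset\mathcal C(\mu_{U,V})$. ∎

### Proof of Corollary 4

Necessity is (3). For sufficiency, and for $l=1,2,3$, let $\alpha_l=0$ on
$$(\Omega\times\{0\})\cup\{(x,p)\in\Gamma_l:|p|=1\},$$
and $\alpha_l=-\infty$ elsewhere. These functions are admissible, and $\mathcal C(\alpha_l)=\Gamma_l$.

We check that $\alpha_3\le\alpha_1\circledast\alpha_2$. At $r=0$, use $0\in0\boxplus0$. Now let $(x,r)\in\Gamma_3$ with $|r|=1$.

- If $(x,r)\in\Gamma_1\cup\Gamma_2$, use $r\boxplus0=0\boxplus r=\{r\}$.
- If $x\in Z$, use a pair of opposite unit vectors from the two fibres.
- Otherwise $r$ lies on the arc between two non-opposite unit vectors from the two fibres.

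Theorem 3(a) and Theorem 1(a) finish the proof. ∎

## 6. Pullbacks and an application

Hörmann and Kunzinger also show that the classical pullback inclusion fails without transversality [HK, Section 5]. Profiles give an unconditional replacement.

Let $F:\Omega'\to\Omega$ be smooth, with $\Omega'\subset\mathbb R^{n'}$ open. Fix $x\in\Omega'$ and put $\Theta={}^tF'(x)$. Write $p\rightsquigarrow r$ if either

- $\Theta p\ne0$ and $r=|p|\,\Theta p/|\Theta p|$, or
- $\Theta p=0$ and $|r|\le|p|$.

**Proposition 9.** For every $U\in\mathcal G(\Omega)$, with $\sup\emptyset=-\infty$,
$$\nu_{U\circ F}(x,r)\le n'|r|+\sup\{\nu_U(F(x),p):p\rightsquigarrow r\}.$$

*Proof.* Let $c\in\mathbb R$ exceed the supremum. Fix a cutoff $\psi_*$ at $F(x)$. By Lemma 6(a), there is an $A$ with $[\psi_*u]\le c$ on $\{|p|\ge A\}$. Now let $|p|\le A$.

If $p\rightsquigarrow r$, choose a cutoff $\psi_p$ at $F(x)$ and a closed neighborhood $P$ of $p$ on which $[\psi_pu]\le c$.

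Otherwise one of three cases holds:

- $|p|<|r|$;
- $|p|>|r|$ and $\Theta p\ne0$;
- $|p|=|r|>0$, $\Theta p\ne0$, and $\Theta p$ and $r$ have different directions.

In each case there are neighborhoods $X\ni x$, $P\ni p$, $O\ni r$ and a $\delta>0$ such that, for large $\lambda$,
$$|\xi-{}^tF'(y)\eta|\ge\delta(|\xi|+|\eta|)\ge\delta\lambda^\delta\qquad(y\in X,\ L\eta\in P,\ L\xi\in O).\tag{12}$$

Cover $\{|p|\le A\}$ by finitely many of the neighborhoods $P$. Replace $X$ and $O$ by the corresponding finite intersections. Choose a cutoff $\psi$ at $F(x)$ supported where $\psi_*$ and the selected $\psi_p$ equal $1$. Choose a cutoff $\varphi$ at $x$ supported in $X\cap\{\psi\circ F=1\}$. Then
$$\widehat{\varphi\,(u\circ F)}(\xi)=\int\kappa(\xi,\eta)\widehat{\psi u}(\eta)\,d\eta,\qquad\kappa(\xi,\eta)=(2\pi)^{-n}\int\varphi(y)e^{i(F(y)\cdot\eta-y\cdot\xi)}\,dy.$$
The kernel $\kappa$ is bounded. Where (12) holds, repeated integration by parts in $y$ shows that it is uniformly $O(\lambda^{-m})$ for every $m$. By (8) and Lemma 6(b), the other regions contribute order at most $c$.

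Thus the supremum of $|\widehat{\varphi(u\circ F)}|$ over $L^{-1}O$ has order at most $c$. The volume of $L^{-1}O$ has order at most $n'\sup_{r'\in O}|r'|$. Shrinking $O$ to $r$ completes the proof. ∎

Apply this to a diffeomorphism and its inverse. It shows that the set $\{\nu_U>-\infty\}$ transforms by the cotangent action on directions, with the scale $|p|$ unchanged. This action preserves $\boxplus$. Hence the resonance set $R$ and the bound $\mathcal C(\nu_U\circledast\nu_V)$ do not depend on coordinates.

**Application.** Let $V=\iota(T)$ be any embedded distribution. Locally its derivatives of order $m$ have order at most $N+m$, with $N$ independent of $m$. By (7) and Lemma 6(a), $\nu_V(x,q)=-\infty$ for $|q|>1$.

Suppose $\nu_U(x,p)=-\infty$ whenever $|p|\le1$. Then $R=\emptyset$, and every tropical sum that contributes to $\nu_U\circledast\nu_V$ has the form $p\boxplus q=\{p\}$. Theorem 1 gives
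$$\mathrm{WF}\big(U\cdot\iota(T)\big)\subset\mathrm{WF}(U)\qquad\text{for every }T\in\mathcal D'(\Omega).$$

For example, take $u=\cos(\lambda^2F)$, where $F$ is real and smooth and $dF$ never vanishes. By Lemma 6(c), the profile of $t\mapsto\cos(\lambda^2t)$ is $-\infty$ away from $p=\pm2$. Proposition 9 then shows that $\nu_U=-\infty$ unless $|p|=2$.

If $T$ is a Dirac mass, favorable position fails and (1) gives no restriction over its support. The inclusion above confines the singularities of the product there to the two rays through $\pm dF$.
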